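\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimp}{dim_p}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[A dense set of Marstrand families]
{Marstrand's theorem for a dense set of families of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 28A78, 42B25}
\keywords{Restricted projection, Hausdorff dimension, packing dimension,
Kakeya maximal function}

\begin{abstract}
We consider $k$-parameter families of orthogonal projections of $\R^n$ onto
$m$-planes, for arbitrary $k\ge1$ and $0<m<n$. We prove that every smooth family
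is a $C^\infty$ limit of real-analytic families under which the Hausdorff
dimension of every measure is almost surely as large as possible. For a Baire
typical smooth family, the packing dimension of almost every projection is at
least this large. Both results extend to families of nonlinear maps.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

By the theorems of Marstrand \cite{Mar} and Mattila \cite{Mat}, a set of
Hausdorff dimension $s$ in $\R^n$ projects onto almost every $m$-plane with
dimension $\min\{s,m\}$. Peres and Schlag \cite{PS} extended this to transversal
families of maps. A family of projections with few parameters is not
transversal, and the dimension may drop. Following \cite{JJLL},
J\"arvenp\"a\"a, J\"arvenp\"a\"a and Keleti \cite{JJK} found the largest
possible drop over all immersed $k$-parameter families, and pointed out that the
drop depends on the family. This raises the question of which families have no
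drop at all. We call them \emph{Marstrand families}.

F\"assler and Orponen \cite{FO} conjectured that curved one-parameter families
in $\R^3$ are Marstrand families, and this was proved in \cite{KOV,PYZ,GGG}.
Gan, Guo and Wang \cite{GGW} proved the same for the osculating $m$-planes of a
non-degenerate curve in $\R^n$; see \cite{JO} for positive measure. This covers
most curves in the Grassmann manifold $G(n,m)$ if $m=1$ or $m=n-1$. For
$2\le m\le n-2$, however, curves of osculating planes are nowhere dense, because
their derivative, a linear map $V\to V^\perp$, has rank one. In this range the
problem is wide open, even for polynomial curves. Du \cite{D} conjectured that an
analytic curve is a Marstrand family unless a linear subspace is a
counterexample. For polynomial curves in $G(4,2)$ satisfying this condition, Du
showed that sets of dimension $2$ have projections of dimension at least
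$1+\varepsilon$. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} proved that
generic \emph{surfaces} in $G(4,2)$ are Marstrand families. They also treated
measures on $G(n,m)$ that avoid Schubert varieties at every scale, a condition
which smooth curves fail when $n\ge3$.

We prove that, for all $n$, $m$ and $k$, real-analytic Marstrand families are
dense among smooth $k$-parameter families (Theorem~\ref{main}). In fact, there
is a single matrix function $H$ such that adding any non-zero multiple of $H$ to
any polynomial family gives a Marstrand family. In particular, there are analytic
Marstrand curves whose derivative has full rank. We know of no earlier smooth
Marstrand curve with derivative of rank at least two. We also prove that a Baire
typical smooth family satisfies the Marstrand lower bound when the projections
are measured by packing dimension. In the class of $C^1$ curves this is best
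possible, in the sense that a typical one is not a Marstrand family. The
positive results hold for nonlinear maps as well (Theorem~\ref{nonlinear}).

These results fall short of Du's conjecture. We give no criterion for a
prescribed family, and we do not show that Marstrand families contain an open
set. Absolute continuity is not treated.

The proof has two inputs. One is the discretized theorem of \cite{GGW}. The other
is the Kakeya maximal theorem in all dimensions, which follows from the local
smoothing theorem in the recent preprint \cite{O}. The Kakeya estimate shows that
if a rational family compresses a set for many parameters in $[0,1]$, then it
compresses the set at parameters far outside $[0,1]$ too. We give the family
poles outside $[0,1]$, near which it agrees to high order with a family of
osculating planes. There compression is ruled out by \cite{GGW}. One pole gives
the theorem up to a small error, and a sequence of poles with rapidly decreasing
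coefficients removes the error at all scales. The idea of lifting polynomial
curves to lines in a larger space is due to Nadjimzadah \cite{N}, who used it to
reduce curved Kakeya problems to the linear one. The inversion of the parameter
is the projective change of variables by which Tao \cite{T} related the Kakeya
and Nikodym problems.

Section~\ref{basic} contains the notation and the two cited estimates. Families
of projections are treated in Section~\ref{proj}, and nonlinear families in
Section~\ref{maps}.

\section{Basic definitions}\label{basic}

Fix integers $0<m<n$ and $k\ge1$. Put $\Lambda=[0,1]^k$, and let $B$ be the
closed unit ball of $\R^n$. We write $\cL^k$ for Lebesgue measure, with
$\cL=\cL^1$, and $\Pi_V$ for the orthogonal projection onto $V$. Logarithms are
to base $2$. Apart from Lebesgue measure, measures are finite Borel measures with
bounded support. The Hausdorff and packing dimensions of a measure are
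\[
\dim\mu=\inf\{\dim A\mid\mu(A)>0\},\qquad
\dimp\mu=\inf\{\dimp A\mid\mu(A)>0\},
\]
where $A$ runs over Borel sets. They equal the essential infima of the lower and
upper local dimensions of $\mu$, respectively \cite[Chapter 10]{F}. The image of
$\mu$ under a map $T$ is $T_*\mu$.

For $\alpha>0$, let $\cM_\alpha$ be the set of measures $\mu$ on $B$ such that
$\mu(B)\le1$ and $\mu(B(x,r))\le r^\alpha$ for all $x$ and $r>0$. Note that
$\cM_\alpha\subset\cM_\beta$ if $\beta\le\alpha$. A measure $\mu$ on $B$ with
$\dim\mu>\alpha$ is a countable sum of multiples of elements of $\cM_\alpha$. To
see this, split $B$ according to the radius below which
$\mu(B(x,r))\le r^\alpha$. Since the dimension of a countable sum is the infimum
of the dimensions of its terms, it is enough to bound the dimensions of images of
measures in $\cM_\alpha$.

A \emph{family} is a bounded Borel map $(\lambda,x)\mapsto F_\lambda(x)$ from
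$\Lambda\times B$ to a Euclidean space. For $\delta>0$ and $\sigma\in\R$, put
\[
\omega(F,\mu,\delta,\sigma)=(\cL^k\times\mu)\bigl\{(\lambda,x)\bigm|
\mu\{y\mid |F_\lambda(y)-F_\lambda(x)|\le\delta\}\ge\delta^\sigma\bigr\}.
\]

\begin{definition}
A family $F$ is \emph{spreading} if, whenever $0<\alpha<m$ and $\sigma<\alpha$,
there are $C,\delta_0>0$ such that
\[
\omega(F,\mu,\delta,\sigma)\le C(\log1/\delta)^{-2}
\quad\text{for all }\delta\le\delta_0\text{ and }\mu\in\cM_\alpha .
\]
\end{definition}

\begin{lemma}\label{spread}
Let $F$ be spreading.
\begin{enumerate}
\item[(a)] For every measure $\mu$ on $B$ we have
$\dim(F_\lambda)_*\mu\ge\min\{\dim\mu,m\}$ for $\cL^k$-almost all $\lambda$.
\item[(b)] Let $F'$ be a family and $K\ge1$. If
$|F_\lambda(y)-F_\lambda(x)|\le K|F'_\lambda(y)-F'_\lambda(x)|$ for all
$\lambda,x,y$, then $F'$ is spreading.
\end{enumerate}
\end{lemma}

\begin{proof}
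(a) Let $\mu\in\cM_\alpha$ and $\sigma<\alpha<m$. Apply the Borel--Cantelli lemma
along $\delta=2^{-i}$. For $\cL^k\times\mu$-almost all $(\lambda,x)$, the lower
local dimension of $(F_\lambda)_*\mu$ at $F_\lambda(x)$ is at least $\sigma$. The
claim follows from Fubini's theorem and the decomposition above.

(b) If $\sigma<\sigma'<\alpha$ and $\delta$ is small, then
$\delta^\sigma\ge(K\delta)^{\sigma'}$. Hence
$\omega(F',\mu,\delta,\sigma)\le\omega(F,\mu,K\delta,\sigma')$.
\end{proof}

Our first input is the Kakeya maximal theorem in $\R^{D+1}$, with tubes written
as graphs. OpenAI \cite{O} proved Sogge's local smoothing conjecture in every
dimension; see \cite{W} for an exposition. It is classical that this implies the
Bochner--Riesz, restriction and Kakeya maximal conjectures; see \cite{T,Wo}.

\begin{theorem}\label{kakeya}
Let $D\ge1$, $R\ge1$ and $\varepsilon>0$. For a Borel function $f\ge0$ on
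$\R\times\R^D$, $0<\delta<1$ and $v\in\R^D$, put
\[
f_\delta^*(v)=\sup_{a\in\R^D}\delta^{-D}\int_{-R}^R\int_{|w|\le\delta}
f(s,a+sv+w)\,dw\,ds .
\]
Then
\[
\int_{|v|\le R}f^*_\delta(v)^{D+1}\,dv\le
C(D,R,\varepsilon)\,\delta^{-\varepsilon}\int f^{D+1}.
\]
\end{theorem}

Let $\gamma(\theta)=(\theta,\theta^2/2!,\dots,\theta^n/n!)$, and let
$\Gamma(\theta)$ be the $m\times n$ matrix with rows
$\gamma'(\theta),\dots,\gamma^{(m)}(\theta)$. Its entries are polynomials of
degree less than $n$. Our second input is due to Gan, Guo and Wang.

\begin{theorem}\label{ggw}
There is $\kappa=\kappa(n)>0$ such that for all $0<\alpha<m$ and
$0<\varepsilon<1$ the following holds with some $c=c(n,\alpha,\varepsilon)>0$.
Let $0<\delta<1$, $\mu\in\cM_\alpha$, and let $\Theta\subset[-1,1]$ be contained
in a translate of $\delta\mathbb Z$. For $\theta\in\Theta$, let
$S_\theta\subset\R^m$ be a union of $N_\theta$ balls of radius $\delta$. Suppose
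that $A\subset B$ is a Borel set such that, for every $x\in A$, we have
$\Gamma(\theta)x\in S_\theta$ for at least $\delta^{\varepsilon-1}$ values of
$\theta\in\Theta$. Then
\[
\sum_{\theta\in\Theta}N_\theta\ge
c\,\mu(A)\,\delta^{-1-\alpha+\kappa\sqrt\varepsilon}.
\]
\end{theorem}

This is \cite[Theorem 2.1]{GGW}, applied to the restriction of $\mu$ to a compact
subset of $A$ carrying half of its mass. That theorem is stated for boxes with
$m$ sides of length $\delta$, parallel to the row space of $\Gamma(\theta)$, and
$n-m$ sides of length one. The preimage in $B$ of a $\delta$-ball under
$\Gamma(\theta)$ meets boundedly many such boxes.

\section{Families of projections}\label{proj}

For $r\in\{1,2,\dots,\infty\}$, the space $C^r(\Lambda,G(n,m))$ with the $C^r$
topology is a Baire space. A property is \emph{typical} if it holds on a
countable intersection of open dense sets.

\begin{definition}
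A map $\lambda\mapsto V_\lambda$ from $\Lambda$ to $G(n,m)$ is a \emph{Marstrand
family} if every measure $\mu$ on $\R^n$ satisfies
\[
\dim(\Pi_{V_\lambda})_*\mu=\min\{\dim\mu,m\}
\quad\text{for }\cL^k\text{-almost all }\lambda\in\Lambda .
\]
\end{definition}

Given numbers $1=\varepsilon_2>\varepsilon_3>\dots>0$, define the
$m\times n$ matrix
\begin{equation}\label{H}
H(t)=\sum_{j=2}^\infty\varepsilon_j\,\frac{\Gamma(t-j)}{(t-j)^j}.
\end{equation}
It is meromorphic in $\mathbb C$ and real-analytic on $(-\infty,2)$.

\begin{theorem}\label{main}
The numbers $\varepsilon_j$ can be chosen so that \textup{(a)} holds. Moreover,
\textup{(b)} and \textup{(c)} hold.
\begin{enumerate}
\item[(a)] Let $P(\lambda)$ be any $m\times n$ matrix of polynomials and let
$c\ne0$. If $P(\lambda)+cH(\lambda_1)$ has rank $m$ for all $\lambda\in\Lambda$,
then its row spaces form a Marstrand family. Consequently, real-analytic
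Marstrand families are dense in $C^\infty(\Lambda,G(n,m))$.
\item[(b)] Let $r\in\{1,2,\dots,\infty\}$. For a typical
$V\in C^r(\Lambda,G(n,m))$, every measure $\mu$ on $\R^n$ satisfies
\[
\dimp(\Pi_{V_\lambda})_*\mu\ge\min\{\dim\mu,m\}
\quad\text{for }\cL^k\text{-almost all }\lambda\in\Lambda .
\]
\item[(c)] If $n\ge3$, a typical $V\in C^1([0,1],G(n,m))$ is not a Marstrand
family.
\end{enumerate}
\end{theorem}

\begin{remark}
a) By Frostman's lemma, (a) and (b) give the corresponding statements for Borel
sets. In particular, if $V$ is typical and $A$ is a Borel set with
$\dim A=\dimp A$, then $\dimp\Pi_{V_\lambda}(A)=\min\{\dim A,m\}$ for almost all
$\lambda$.

b) The non-degenerate families of \cite{JJK}, that is, the immersions, form an
open set. So each smooth one is a limit of non-degenerate Marstrand families. For
comparison, when $k=1$ the sharp bound valid for \emph{all} non-degenerate
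families is $0$ as long as $\dim\mu\le n-m-1$.

c) The lower bounds on the rank of the derivative are open conditions too. Thus
(a) yields analytic Marstrand curves whose derivative has rank $\min\{m,n-m\}$
everywhere.
\end{remark}

We begin with a consequence of Theorem~\ref{kakeya}. It says that if a polynomial
family compresses a set, then so does its leading coefficient.

\begin{lemma}\label{leading}
Let $q\ge1$ be an integer, $L\ge1$ and $\varepsilon>0$. Let
$g_s(x)=\sum_{i=0}^qb_i(x)s^i$, where $b_i:B\to\R^m$ are Borel maps with
$|b_i|\le L$. Let $\mu$ be a measure on $B$ with $\mu(B)\le1$, let $\sigma\in\R$,
and let $0<\delta,\tau<1$. Suppose that every point $x$ of a set $A\subset B$
satisfies
\begin{equation}\label{heavy}
\cL\bigl\{s\in[-L,L]\bigm|
\mu\{y\mid|g_s(y)-g_s(x)|\le L\delta\}\ge\delta^\sigma\bigr\}\ge\tau .
\end{equation}
Then $b_q(A)$ can be covered by at most
$C\tau^{-(qm+1)}\delta^{-\sigma-\varepsilon}$ balls of radius $\delta$, where
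$C=C(m,q,L,\varepsilon)$.
\end{lemma}

\begin{proof}
All implicit constants depend only on $m,q,L,\varepsilon$. Put
\[
E_s=\bigl\{u\in\R^m\bigm|
\mu\{y\mid|g_s(y)-u|\le(L+1)\delta\}\ge\delta^\sigma\bigr\}.
\]
The integral of $\mu\{y\mid|g_s(y)-u|\le(L+1)\delta\}$ over $u\in\R^m$ is
$\lesssim\delta^m$, so $\cL^m(E_s)\lesssim\delta^{m-\sigma}$.

Let $D=qm$. Write points of $\R^D$ as $X=(X_0,\dots,X_{q-1})$ with
$X_i\in\R^m$, and put $\Phi_s(X)=\sum_{i=0}^{q-1}s^iX_i$. For a large constant
$R=R(q,L)$, let $f$ be the indicator function of
\[
\{(s,X)\mid |s|\le L,\ |X|\le R,\ \Phi_s(X)\in E_s\}.
\]
Integrating first in $X_0$ gives $\int f^{D+1}\lesssim\delta^{m-\sigma}$.

Put $\eta=((q+1)L^q)^{-1}$. Let $x\in A$, and let $v=(v_0,\dots,v_{q-1})$ satisfy
\begin{equation}\label{directions}
|v_i|\le1\quad\text{for }0\le i\le q-2,\qquad |v_{q-1}-b_q(x)|\le\eta\delta .
\end{equation}
Define $a\in\R^D$ by $a_0=b_0(x)$ and $a_i=b_i(x)-v_{i-1}$ for $1\le i\le q-1$.
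The terms containing $v_0,\dots,v_{q-2}$ cancel in $\Phi_s(a+sv)$, and we get
\[
\Phi_s(a+sv)=g_s(x)+s^q\bigl(v_{q-1}-b_q(x)\bigr).
\]
Hence $|\Phi_s(a+sv+w)-g_s(x)|\le\delta$ whenever $|s|\le L$ and
$|w|\le\eta\delta$. If $s$ belongs to the set in \eqref{heavy} and $R$ is large
enough, it follows that $f(s,a+sv+w)=1$. Thus $f^*_{\eta\delta}(v)\gtrsim\tau$.

If $b_q(A)$ contains $N$ points that are $\delta$-separated, then the vectors $v$
satisfying \eqref{directions} for some $x\in A$ fill a set of measure
$\gtrsim N\delta^m$. Theorem~\ref{kakeya} gives
$\tau^{D+1}N\delta^m\lesssim\delta^{-\varepsilon}\delta^{m-\sigma}$, which proves
the lemma.
\end{proof}

The next proposition is the main tool. It applies to polynomial families that
have contact of order $l$ with $\Gamma$ at one point outside $[0,1]$. It is
essential that the threshold $\delta_0$ is uniform over all such families.

\begin{proposition}\label{contact}
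Let $q\ge1$ and $l\ge2$ be integers, $L\ge2$, $0<\alpha<m$ and
$\sigma=\alpha-(\kappa+1)/\sqrt l$. There is
$\delta_0=\delta_0(n,m,q,l,L,\alpha)>0$ with the following property. Let
$G_t(x)=\sum_{i=0}^qc_i(x)t^i$, where $c_i:B\to\R^m$ are Borel maps with
$|c_i|\le L$. Suppose that there are $t_0\in[2,L]$ and a real function $a$ such
that
\begin{equation}\label{order}
L^{-1}\le|a(t)|\le L\quad\text{and}\quad
|G_t(x)-a(t)\Gamma(t-t_0)x|\le L|t-t_0|^l
\end{equation}
whenever $|t-t_0|\le\frac12$ and $x\in B$. Then for all $\delta\le\delta_0$ and
$\mu\in\cM_\alpha$ the set
\[
\Omega=\bigl\{(t,x)\in[0,1]\times B\bigm|
\mu\{y\mid|G_t(y)-G_t(x)|\le L\delta\}\ge\delta^\sigma\bigr\}
\]
satisfies $(\cL\times\mu)(\Omega)\le(\log1/\delta)^{-2}$.
\end{proposition}

\begin{proof}
Implicit constants depend only on $n,m,q,l,L,\alpha$. Put
$\tau=(\log1/\delta)^{-2}$ and suppose that $(\cL\times\mu)(\Omega)>\tau$. Then
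\[
A=\bigl\{x\in B\bigm|\cL\{t\mid(t,x)\in\Omega\}\ge\tau/2\bigr\}
\]
is a Borel set with $\mu(A)\ge\tau/2$.

Let $\Theta=\{\theta\in\delta\mathbb Z\mid|\theta|\le\delta^{1/l}\}$. We have
$\delta^{1/l-1}\le\#\Theta\le3\delta^{1/l-1}$, and we may assume that
$\delta^{1/l}\le\frac12$. Fix $\theta\in\Theta$, put $t_1=t_0+\theta$, and define
\[
g_s(x)=s^qG_{t_1+1/s}(x).
\]
By Taylor's formula at $t_1$, this is a polynomial in $s$ of degree at most $q$.
Its coefficients are bounded in terms of $q$ and $L$, and the coefficient of
$s^q$ is $G_{t_1}(x)$. The map $t\mapsto s=1/(t-t_1)$ sends $[0,1]$ into
$[-2,-1/(L+1)]$, and its derivative has absolute value at least $(L+1)^{-2}$.
Moreover,
\[
|g_s(y)-g_s(x)|\le2^q|G_t(y)-G_t(x)|.
\]
So every $x\in A$ satisfies \eqref{heavy}, with $L$ replaced by a larger constant
and $\tau$ by $\tau/(2(L+1)^2)$. By Lemma~\ref{leading} with $\varepsilon=1/l$,
the set $G_{t_1}(A)$ is covered by
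$\lesssim\tau^{-(qm+1)}\delta^{-\sigma-1/l}$ balls of radius $\delta$.

Since $|\theta|^l\le\delta$, condition \eqref{order} shows that $\Gamma(\theta)A$
lies in the $L^2\delta$-neighbourhood of $a(t_1)^{-1}G_{t_1}(A)$. Thus
$\Gamma(\theta)A$ is covered by
$N_\theta\lesssim\tau^{-(qm+1)}\delta^{-\sigma-1/l}$ balls of radius $\delta$.
This holds for every $\theta\in\Theta$, with the same set $A$.
Theorem~\ref{ggw} with $\varepsilon=1/l$ now gives
\[
\tau\,\delta^{-1-\alpha+\kappa/\sqrt l}\lesssim\sum_{\theta\in\Theta}N_\theta
\lesssim\tau^{-(qm+1)}\delta^{-1-\sigma}.
\]
By the choice of $\sigma$, this means
$\delta^{-1/\sqrt l}\lesssim(\log1/\delta)^{2(qm+2)}$, which is false for small
$\delta$.
\end{proof}

We now choose the coefficients in \eqref{H}. At scales between
$\varepsilon_{j+2}$ and $\varepsilon_{j+1}$ we keep the poles up to $j+1$, but we
use the contact at the pole $j$. The constants at that pole do not depend on
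$\varepsilon_{j+1}$. This is what leaves no gap between consecutive ranges of
scales.

\begin{lemma}\label{universal}
There is a choice of the numbers $\varepsilon_j$, depending only on $n$ and $m$,
with the following property. Let $c\ne0$, and let
$P_\lambda(x)\in\R^m$ be a polynomial in $\lambda_1$ whose coefficients are
bounded Borel functions of $(\lambda_2,\dots,\lambda_k,x)$. Then the family
$F_\lambda(x)=P_\lambda(x)+cH(\lambda_1)x$ is spreading.
\end{lemma}

\begin{proof}
Put $\varepsilon_2=1$, and suppose that $\varepsilon_2,\dots,\varepsilon_j$ have
been chosen. Consider all maps of the form
\begin{equation}\label{truncated}
F^j_t(x)=P_t(x)+c\sum_{i=2}^{j+1}\varepsilon_i\frac{\Gamma(t-i)x}{(t-i)^i}.
\end{equation}
Here $P_t(x)$ is a polynomial in $t$ of degree at most $j$ whose coefficients are
Borel functions of $x\in B$ bounded by $j$, $1/j\le|c|\le j$, and
$\varepsilon_{j+1}$ is any number in $[0,1]$. Put
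\[
Q_j(t)=\prod_{i=2}^{j+1}(t-i)^i,\qquad G_t=Q_j(t)F_t^j,\qquad
a(t)=c\,\varepsilon_j\,\frac{Q_j(t)}{(t-j)^j}.
\]
Then $G_t$ is a polynomial in $t$. Every term of \eqref{truncated} other than the
one with $i=j$ is bounded for $|t-j|\le\frac12$, and $Q_j$ vanishes to order
exactly $j$ at $t=j$. Hence there are $q_j$ and $L_j$, depending only on
$n,m,j$ and $\varepsilon_j$, such that all these maps $G$ satisfy the hypotheses
of Proposition~\ref{contact} with $q=q_j$, $L=L_j$ and $l=t_0=j$. We may assume
that $L_j\ge3\max_{[0,1]}|Q_j|$. Choose $\varepsilon_{j+1}>0$ such that
\[
\varepsilon_{j+1}\le\varepsilon_j/2\quad\text{and}\quad
\varepsilon_{j+1}\le\delta_0(n,m,q_j,j,L_j,\beta)
\ \text{ for all }\beta\in(0,m)\cap\tfrac1j\mathbb Z .
\]

Now let $F$ be as in the statement, let $0<\alpha<m$ and $\sigma<\alpha$. Fix
$\lambda_2,\dots,\lambda_k$ and write $t=\lambda_1$. The following three
statements hold for all $j\ge j_0$, where $j_0$ does not depend on
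$\lambda_2,\dots,\lambda_k$.
\begin{itemize}
\item The truncation $F^j$ of $F$ belongs to the class \eqref{truncated}.
\item There is $\beta\in(0,\alpha]\cap\frac1j\mathbb Z$ with
$\sigma\le\beta-(\kappa+1)/\sqrt j$.
\item For $t\in[0,1]$ and $x\in B$ we have
\[
|F_t(x)-F_t^j(x)|\le C(n)\,|c|\,\varepsilon_{j+2}\sum_{i\ge j+2}i^n(i-1)^{-i}
\le\varepsilon_{j+2}.
\]
\end{itemize}
Given $0<\delta\le\varepsilon_{j_0+1}$, choose $j\ge j_0$ with
$\varepsilon_{j+2}<\delta\le\varepsilon_{j+1}$. If
$|F_t(y)-F_t(x)|\le\delta$, then $|F^j_t(y)-F^j_t(x)|\le3\delta$, and therefore
$|G_t(y)-G_t(x)|\le L_j\delta$. Every $\mu\in\cM_\alpha$ belongs to $\cM_\beta$,
so Proposition~\ref{contact} gives
\[
(\cL\times\mu)\bigl\{(t,x)\bigm|
\mu\{y\mid|F_t(y)-F_t(x)|\le\delta\}\ge\delta^\sigma\bigr\}
\le(\log1/\delta)^{-2}.
\]
Integration over $\lambda_2,\dots,\lambda_k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
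Since projections are linear, it suffices to consider measures on $B$. We write
$\Pi_V$ for the family $(\lambda,x)\mapsto\Pi_{V_\lambda}(x)$.

(a) Let $V_\lambda$ be the row space of $M(\lambda)=P(\lambda)+cH(\lambda_1)$.
Then $|M(\lambda)z|\le K|\Pi_{V_\lambda}(z)|$ for a constant $K$. By
Lemma~\ref{universal} and Lemma~\ref{spread}(b), the family $\Pi_V$ is spreading.
Lemma~\ref{spread}(a) gives the lower bound on the dimension, and the upper bound
holds for every $\lambda$.

The cube $\Lambda$ is contractible, so any smooth family of planes consists of
the row spaces of a smooth matrix function of rank $m$. Approximate this function
in $C^\infty$ by a polynomial $P$, and let $c\to0$. This proves the density. It
also shows that the families $V$ for which $\Pi_V$ is spreading are dense in each
space $C^r(\Lambda,G(n,m))$.

(b) For $j\ge2$, consider the families $V$ for which there is
$\delta\le2^{-j}$ such that
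\begin{equation}\label{onescale}
\omega(\Pi_V,\mu,\delta,\beta-\tfrac1j)\le2^{-j}
\quad\text{for all }\beta\in(0,m)\cap\tfrac1j\mathbb Z
\text{ and }\mu\in\cM_\beta .
\end{equation}
Let $\mathcal U_j$ be the interior of this set of families. Suppose that
$\Pi_{V^0}$ is spreading. Choose $\delta\le2^{-j}$ so small that, for all $\beta$
and $\mu$ as in \eqref{onescale},
\[
\omega(\Pi_{V^0},\mu,3\delta,\beta-\tfrac1{2j})\le2^{-j}\quad\text{and}\quad
(3\delta)^{\beta-1/(2j)}\le\delta^{\beta-1/j}.
\]
If $\sup_\lambda\Vert\Pi_{V_\lambda}-\Pi_{V^0_\lambda}\Vert<\delta$ and
$x,y\in B$, then $|\Pi_{V_\lambda}(y-x)|\le\delta$ implies
$|\Pi_{V^0_\lambda}(y-x)|\le3\delta$. So $V$ satisfies \eqref{onescale}. Thus
$V^0\in\mathcal U_j$, and $\mathcal U_j$ is open and dense.

Let $V\in\bigcap_j\mathcal U_j$, and let $\delta_j$ be the scales given by
\eqref{onescale}. Let $\mu\in\cM_\alpha$ with $\alpha<m$. We use
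\eqref{onescale} with $\beta=\lfloor j\alpha\rfloor/j$. By the Borel--Cantelli
lemma, for almost all $(\lambda,x)$ and all large $j$,
\[
\mu\{y\mid|\Pi_{V_\lambda}(y-x)|\le\delta_j\}<\delta_j^{\alpha-2/j}.
\]
Hence the upper local dimension of $(\Pi_{V_\lambda})_*\mu$ at
$\Pi_{V_\lambda}(x)$ is at least $\alpha$. This proves (b).

(c) Put $w=\min\{m,2\}$. Call a curve $V$ \emph{$\eta$-obstructed} if there are
disjoint intervals $I_1,\dots,I_N\subset[0,1]$ of total length at least $1-\eta$,
and $w$-planes $W_1,\dots,W_N$, such that $\dim\Pi_{V_t}(W_\nu)\le w-1$ for all
$t\in I_\nu$.

We claim that such curves are $C^1$-dense for every $\eta>0$. Start from a smooth
matrix function $M(t)$ of rank $m$, and divide $[0,1]$ into intervals $I$ of
length $h$. Let $t_0$ be the left endpoint of $I$.
\begin{itemize}
\item If $m=1$, use $n\ge3$ to find a unit vector $z$ with
$M(t_0)z=M'(t_0)z=0$, and put $u=0$.
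\item If $m\ge2$, take any unit vector $z\in\ker M(t_0)$, and let
$u\in(\ker M(t_0))^\perp$ solve $M(t_0)u=M'(t_0)z$.
\end{itemize}
In both cases $u\perp z$, and $|u|$ is bounded in terms of $M$. The function
$e(t)=M(t)z-(t-t_0)M(t)u$ satisfies $|e|\lesssim h^2$ and $|e'|\lesssim h$ on
$I$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in the
interior of $I$, equal to one on a subinterval of length $(1-\eta)h$, and with
$|\chi'|\lesssim(\eta h)^{-1}$. On $I$ put
$\widetilde M(t)=M(t)-\chi(t)e(t)z^T$. Then
$\Vert\widetilde M-M\Vert_{C^1}\lesssim h/\eta$. Where $\chi=1$ we have
$\widetilde M(t)z=(t-t_0)\widetilde M(t)u$. There $\widetilde M(t)$ has rank at
most $w-1$ on a fixed $w$-plane containing $z$ and $u$. Letting $h\to0$ proves
the claim.

Let $\mathcal W_j$ be the set of curves $V$ such that
$\sup_t\Vert\Pi_{V_t}-\Pi_{V^0_t}\Vert<2^{-j^{N+1}}$ for some
$2^{-j}$-obstructed curve $V^0$ with $N$ intervals. It is open and dense. Let
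$V\in\bigcap_{j\ge2}\mathcal W_j$, and for each $j$ fix such a curve $V^0$, with
$N=N(j)$ intervals. Choose $j_1=4$ and $j_{p+1}\ge2j_p^{N(j_p)+1}$. List the
numbers $j_p^\nu$, where $p\ge1$ and $1\le\nu\le N(j_p)+1$, in increasing order
as $b_1<b_2<\cdots$. Then $b_{i+1}\ge2b_i$. Put $r_i=2^{-b_i}$.

If $(b_i,b_{i+1})=(j_p^\nu,j_p^{\nu+1})$ with $\nu\le N(j_p)$, let $Y_i$ be the
plane $W_\nu$ of the curve chosen for $j_p$. Otherwise let $Y_i$ be any
$w$-plane. Let $D_i$ be a maximal $r_{i+1}$-separated subset of
$Y_i\cap B(0,r_i/10)$, so that $\#D_i\gtrsim(r_i/r_{i+1})^w$. Let $\mu$ be the
distribution of $\sum_ix_i$, where the $x_i$ are independent and uniformly
distributed in $D_i$. The sums $x_1+\dots+x_i$ are $r_{i+1}/2$-separated, and the
remaining terms add up to at most $r_{i+1}/5$. Therefore
$\mu(B(x,r))\le C^ir^w$ for $r_{i+1}\le r<r_i$. Since
$i\lesssim\log\log(1/r)$, we get $\dim\mu\ge w$.

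By the Borel--Cantelli lemma, for almost every $t$ and all large $p$, the point
$t$ lies in one of the intervals $I_\nu$ chosen for $j_p$. Let $i$ be the
corresponding index, so that $r_{i+1}=r_i^{j_p}$. The support of $\mu$ lies
within distance $r_{i+1}$ of $\lesssim r_i^{-n}$ translates of $Y_i\cap B$. Also,
$\Pi_{V_t}$ is within $r_{i+1}$ of a projection having rank at most $w-1$ on
$Y_i$. Hence the projection of the support is covered by
$\lesssim r_{i+1}^{-(w-1)-n/j_p}$ balls of radius $r_{i+1}$. Letting
$p\to\infty$ gives
\[
\dim(\Pi_{V_t})_*\mu\le w-1<\min\{\dim\mu,m\}.\qedhere
\]
\end{proof}

\begin{remark}
The argument does not pass to the limit $c=0$. The threshold $\delta_0$ in
Proposition~\ref{contact} depends on the lower bound for $|a|$ in \eqref{order}.
So a pole becomes useful only at scales far below the size of its coefficient.
This is unavoidable, since Theorem~\ref{main}(a) allows $P$ to have linear
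obstructions. It is the reason why our method does not prove Du's conjecture.
\end{remark}

\section{Families of smooth maps}\label{maps}

The estimates above use no linearity, and not even continuity, of the family in
the variable $x$. They therefore apply to nonlinear families. When there are at
least two parameters, the poles can be replaced by one explicit monomial term.

We call $F\in C^\infty(\Lambda\times B,\R^m)$ a \emph{Marstrand family} if every
measure $\mu$ on $B$ satisfies $\dim(F_\lambda)_*\mu=\min\{\dim\mu,m\}$ for
$\cL^k$-almost all $\lambda$.

\begin{theorem}\label{nonlinear}
Let $P:\R^k\times\R^n\to\R^m$ be a polynomial map and let $c\ne0$.
\begin{enumerate}
\item[(a)] The maps $P(\lambda,x)+cH(\lambda_1)x$ form a Marstrand family.
Hence real-analytic Marstrand families are dense in
$C^\infty(\Lambda\times B,\R^m)$.
\item[(b)] Let $k\ge2$, and let $q\ge1$ exceed the degree of $P$ in $\lambda_2$.
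Then the maps $P(\lambda,x)+c\lambda_2^q\,\Gamma(\lambda_1)x$ form a Marstrand
family. Hence, for $k\ge2$, polynomial Marstrand families are dense, both among
smooth families and among smooth families of linear maps.
\item[(c)] For a typical $F\in C^\infty(\Lambda\times B,\R^m)$, every measure
$\mu$ on $B$ satisfies $\dimp(F_\lambda)_*\mu\ge\min\{\dim\mu,m\}$ for
$\cL^k$-almost all $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Smooth maps on $B$ are Lipschitz, so the upper bounds are automatic. Polynomials
are dense in $C^\infty(\Lambda\times B,\R^m)$. Part (a) thus follows from
Lemmas~\ref{universal} and \ref{spread}. Part (c) follows from the proof of
Theorem~\ref{main}(b), which used only that spreading families are dense and that
\eqref{onescale} holds for all families uniformly close to a spreading one.

For (b), we show that $F_\lambda(x)=P(\lambda,x)+c\lambda_2^q\Gamma(\lambda_1)x$
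is spreading. Let $0<\alpha<m$ and $\sigma<\alpha$, and choose $0<\varepsilon<1$
with $\sigma+\varepsilon+\kappa\sqrt\varepsilon<\alpha$. Put
$\tau=(\log1/\delta)^{-2}$, and suppose that
$\omega(F,\mu,\delta,\sigma)>\tau$ for some $\mu\in\cM_\alpha$. By Fubini's
theorem we can fix $\lambda_3,\dots,\lambda_k$ so that the set
\[
\Omega=\bigl\{(\lambda_1,\lambda_2,x)\bigm|
\mu\{y\mid|F_\lambda(y)-F_\lambda(x)|\le\delta\}\ge\delta^\sigma\bigr\}
\]
has $\cL^2\times\mu$-measure greater than $\tau$. For $\theta\in[0,1]$ put
\[
A_\theta=\bigl\{x\in B\bigm|
\cL\{\lambda_2\mid(\theta,\lambda_2,x)\in\Omega\}\ge\tau/2\bigr\}.
\]
Then $\int_0^1\mu(A_\theta)\,d\theta\ge\tau/2$. Averaging over translates, we
find a set $\Theta=(\theta_0+\delta\mathbb Z)\cap[0,1]$ with
$\delta\sum_{\theta\in\Theta}\mu(A_\theta)\ge\tau/2$. Let $A$ be the set of
points that belong to $A_\theta$ for at least $\tau/(4\delta)$ values of
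$\theta\in\Theta$. Since $\#\Theta\le2/\delta$, we have $\mu(A)\ge\tau/8$.

For fixed $\lambda_1=\theta$, the map $F_\lambda(x)$ is a polynomial in
$\lambda_2$ with leading coefficient $c\Gamma(\theta)x$. By
Lemma~\ref{leading}, the set $\Gamma(\theta)A_\theta$ is covered by
$\lesssim\tau^{-(qm+1)}\delta^{-\sigma-\varepsilon}$ balls of radius $\delta$.
For small $\delta$ we have $\tau/(4\delta)\ge\delta^{\varepsilon-1}$, so
Theorem~\ref{ggw} yields
\[
\tau\,\delta^{-1-\alpha+\kappa\sqrt\varepsilon}\lesssim
\tau^{-(qm+1)}\delta^{-1-\sigma-\varepsilon}.
\]
The implicit constants do not depend on $\mu$ or on
$\lambda_3,\dots,\lambda_k$. By the choice of $\varepsilon$, this inequality is
false for small $\delta$. Thus $F$ is spreading, and Lemma~\ref{spread}
completes the proof.
\end{proof}

\begin{thebibliography}{CSWZ}

\bibitem[CSWZ]{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov,
\emph{Spread-out Furstenberg sets II: general configurations and fractal
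restricted projections}, arXiv:2610.13682.

\bibitem[D]{D} J. Du, \emph{Restricted Marstrand's projection theorem for general
families of linear subspaces}, arXiv:2510.16671.

\bibitem[F]{F} K. J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley,
1997.

\bibitem[FO]{FO} K. F\"assler and T. Orponen, \emph{On restricted families of
projections in $\R^3$}, Proc. London Math. Soc. \textbf{109} (2014), 353--381.

\bibitem[GGG]{GGG} S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and
H. Wang, \emph{On restricted projections to planes in $\R^3$}, arXiv:2207.13844.

\bibitem[GGW]{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection
problem for fractal sets in $\R^n$}, arXiv:2211.09508.

\bibitem[JJK]{JJK} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a and T. Keleti,
\emph{Hausdorff dimension and non-degenerate families of projections},
arXiv:1203.5296.

\bibitem[JJLL]{JJLL} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, F. Ledrappier and
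M. Leikas, \emph{One-dimensional families of projections}, Nonlinearity
\textbf{21} (2008), 453--463.

\bibitem[JO]{JO} S. Jeon and C. Oh, \emph{Positive measure for restricted
projections along smooth non-degenerate curves}, arXiv:2608.21822.

\bibitem[KOV]{KOV} A. K\"aenm\"aki, T. Orponen and L. Venieri, \emph{A
Marstrand-type restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem[Mar]{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties
of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4}
(1954), 257--302.

\bibitem[Mat]{Mat} P. Mattila, \emph{Hausdorff dimension, orthogonal projections
and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1}
(1975), 227--244.

\bibitem[N]{N} A. Nadjimzadah, \emph{Lifting curved Kakeya sets to linear Kakeya
sets}, arXiv:2609.06299.

\bibitem[O]{O} OpenAI, \emph{Local smoothing for the Euclidean wave equation},
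preprint, 25 October 2026, github.com/openai/math.

\bibitem[PS]{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections,
Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J.
\textbf{102} (2000), 193--251.

\bibitem[PYZ]{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type
problem for circles, and a Kaufman-type restricted projection theorem in
$\R^3$}, arXiv:2207.02259.

\bibitem[T]{T} T. Tao, \emph{The Bochner--Riesz conjecture implies the
restriction conjecture}, Duke Math. J. \textbf{96} (1999), 363--375.

\bibitem[W]{W} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a
harmonic analytic perspective}, arXiv:2611.30274.

\bibitem[Wo]{Wo} T. Wolff, \emph{Lectures on Harmonic Analysis}, University
Lecture Series 29, American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
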